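\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\Xs}{X^{\mathrm{stat}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\re}{Re}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title[Short proofs for the Volterra square-root process]{Volterra square-root process: Short proofs of stationarity and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friesen and Jin proved that the Volterra square-root process on $\R_+^m$ has a limiting distribution when its resolvent is integrable. Under three further hypotheses they showed that its time shifts converge to a stationary process with an explicit Fourier--Laplace transform. We give a short proof of both statements that needs none of the further hypotheses. One linear inequality of Kato type provides the a priori bound, stability and uniqueness for the Riccati--Volterra equation on the whole half-line. We also give a direct proof of their theorem on Besov regularity of the law, without its conditions on the exponents of the kernel.
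\end{abstract}

\maketitle

\section{Introduction}

\subsection{General introduction}

Square-root equations with memory describe the variance in the rough Heston model \cite{ER}, which grew out of the empirical study \cite{GJR}. Their solutions are in general not Markovian, so the usual ergodic theory does not apply to them. The $m$-dimensional \textit{Volterra square-root process} started at $x_0\in\R_+^m$ solves
\begin{equation}\label{eq:X}
 X_t=x_0+\int_0^tK(t-s)(b+\beta X_s)\,ds+\int_0^tK(t-s)\sigma(X_s)\,dB_s,
\end{equation}
where $B$ is an $m$-dimensional $(\F_t)$-Brownian motion and $\sigma(x)=\diag(\sigma_i\sqrt{x_i})$. Throughout, the parameters are \textit{admissible} in the sense of \cite{FJ}. This means that $b_i,\sigma_i\ge0$, that $\beta_{ij}\ge0$ for $i\ne j$, and that $K=\diag(K_1,\dots,K_m)$ has the following properties.
\begin{enumerate}
\item[(i)] For some $\gamma\in(0,2]$ and every $T>0$ there is a constant $C_T$ with
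\[
 \int_0^hK_i(r)^2dr+\int_0^T|K_i(r+h)-K_i(r)|^2dr\le C_Th^\gamma,\qquad h\in[0,1].
\]
\item[(ii)] Each shift $k=K_i(\cdot+h)$, $h\in[0,1]$, is a nonzero, nonnegative, nonincreasing continuous function on $(0,\infty)$. The measure $L$ with $L*k=1$ is nonnegative, and $L([s,s+t])$ is nonincreasing in $s$ for every $t\geq 0$.
\end{enumerate}
Since (i) persists when $\gamma$ is decreased, we take $\gamma\le1$.

Products of vectors are understood componentwise. Put $\langle v,w\rangle=\sum_iv_iw_i$ and
\[
 \C_-^m=\{v\in\C^m:\re v_i\le0\text{ for all }i\},\qquad q=(\sigma_i^2/2)_{i\le m},\qquad R(v)=\beta^\top v+qv^2 .
\]
As in \cite{FJ}, the starting point is the construction of the process by Abi Jaber, Larsson and Pulido.

\begin{Theorem}[{\cite[Theorem 6.1 and Lemma 3.1]{ALP}}]\label{thm:ALP}
Equation \eqref{eq:X} has a continuous $\R_+^m$-valued weak solution, unique in law, whose moments are bounded on bounded time intervals. Let $\mu=u\delta_0+f\,ds$ with $u\in\C_-^m$ and $f\in L^1_{loc}(\R_+;\C_-^m)$. Then
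\begin{equation}\label{eq:ric}
 \psi=K*\mu+K*R(\psi)
\end{equation}
has a solution $\psi\in L^2_{loc}(\R_+;\C_-^m)$, and for $t\ge0$
\begin{equation}\label{eq:affine}
 \E\Big[e^{\int_{[0,t]}\langle X_{t-s},\mu(ds)\rangle}\Big]
 =\exp\Big\{\langle x_0,\mu([0,t])\rangle+\int_0^t\big(\langle x_0,R(\psi)\rangle+\langle b,\psi\rangle\big)ds\Big\}.
\end{equation}
\end{Theorem}

\subsection{Long-time behavior}

Let $E_\beta$ be the solution of $E_\beta=K+K\beta*E_\beta$. Friesen and Jin showed that $X_t$ converges in law if $E_\beta\in L^1(\R_+)$ \cite[Theorem 5.3]{FJ}. They also showed that $X_{h+\cdot}$ converges to a stationary process as $h\to\infty$, and they computed its finite-dimensional distributions \cite[Theorem 5.4]{FJ}. The second result assumes in addition that $E_\beta\in L^2(\R_+)$, that (i) holds with $T=\infty$, and that $K$ has some fractional Sobolev regularity. Theorem \ref{thm:main} below contains both results and assumes only $E_\beta\in L^1(\R_+)$.

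The difficulty is that Theorem \ref{thm:ALP} gives no control of $\psi$ at infinity and does not allow $\mu$ to have several atoms. In \cite{FJ}, the real and imaginary parts of $\psi$ are estimated separately, $\psi$ is bounded in a fractional Sobolev space, and general $\mu$ are reached by a compact embedding. Formula \eqref{eq:affine} is then extended to such $\mu$, and a separate argument for Laplace transforms treats the case where only $E_\beta\in L^1$ is assumed. The later one-dimensional works \cite{BFK,FGW26} rely on these results, and \cite{FGW26} checks the Sobolev and $L^2$ hypotheses for completely monotone kernels. The time-inhomogeneous extension \cite{GPR} also passes through an affine formula for measures. A Markovian lift is used in \cite{JPS} to obtain the existence of a stationary measure.

We replace this analysis of \eqref{eq:ric} by one observation, Lemma \ref{lem:kato}: when estimating the modulus of the solution of a linear Volterra equation, a potential with nonpositive real part may be discarded. Applied to one solution of \eqref{eq:ric}, this gives a bound in $L^2(\R_+)$. Applied to a difference of solutions, it gives a Lipschitz estimate in $L^2(\R_+)$, and hence existence and uniqueness for measures. Point masses are then inserted only into the limit process, so that \eqref{eq:affine} never has to be extended.

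Lemma \ref{lem:kato} is an analogue of Kato's inequality \cite{Kato}. For scalar equations with continuous coefficients such a bound is due to Abi Jaber and El Euch \cite[Appendix C]{AE}, who used it for Riccati equations on bounded intervals. We derive the version for systems from a resolvent identity. For $m=1$ and real $\mu$, the resulting bound on $\psi$ also appears in \cite{BFK}. From \cite{FJ} we keep the plan of proving tightness and identifying the limit by \eqref{eq:affine}, the idea of smoothing $\mu$, and the induction on moments.

\subsection{Regularity of the law}

The second topic of \cite{FJ} is the existence of densities in the interior of $\R_+^m$. It is proved there when $\int_0^hK_i^2\ge ch^\alpha$ for all $i$, with $\gamma/\alpha>2/3$, by means of a criterion of Debussche and Fournier \cite{DF}. Theorem \ref{thm:density} needs neither this assumption nor the criterion. Like \cite{FJ}, we freeze the diffusion coefficient on a short interval, an idea of Fournier and Printems \cite{FP}. We then measure the $i$-th coordinate in units of $\|K_i\|_{L^2(0,\e)}$, which removes the kernel from the estimates. Coordinate-dependent scales occur in \cite{FJR}, and related density results for Volterra equations with diagonal-like kernels are given in \cite{FGW25}. Our summation over scales is an interpolation argument in the spirit of \cite{BC}.

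\subsection{Application to the Gamma kernel}

For the Gamma kernel in dimension one we recover \cite[Theorem 1.3]{FJ}.

\begin{Theorem}\label{thm:gamma}
Let $m=1$ and $K(t)=t^{a-1}e^{-\lambda t}/\Gamma(a)$, where $a=H+1/2$, $H\in(0,1/2)$ and $\lambda\ge0$. Suppose that $\beta<\lambda^a$. As $h\to\infty$, the process $X_{h+\cdot}$ converges in law to a continuous stationary process $\Xs$ with mean $A=(\lambda^ax_0+b)/(\lambda^a-\beta)$. For $0\le t_1<\dots<t_n$ and $u_1,\dots,u_n\in\C_-$,
\[
 \E\Big[e^{\sum_ju_j\Xs_{t_j}}\Big]=\exp\Big\{A\Big(\sum_ju_j+\frac{\sigma^2}2\int_0^\infty\psi(s)^2ds\Big)\Big\},
\]
where $\psi$ is the unique solution in $L^2_{loc}(\R_+;\C_-)$ of \eqref{eq:ric} with $\mu=\sum_ju_j\delta_{t_n-t_j}$. If $\beta<0$ and $\sigma,A>0$, then
\begin{equation}\label{eq:decay}
 \cov(\Xs_{t+r},\Xs_t)\asymp r^{-(H+3/2)}e^{-\lambda r},\qquad r\to\infty .
\end{equation}
\end{Theorem}

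The condition $A>0$ is implicit in \cite{FJ}. It is necessary for \eqref{eq:decay}, since $\Xs$ vanishes when $A=0$.

\subsection{Structure of the work}

Section 2 concerns the resolvent, Section 3 the Riccati--Volterra equation, and Section 4 the moments of $X$. The main theorem is stated and proved in Section 5. Section 6, on densities, is not needed for it.

\section{Preliminaries on the resolvent}

We write $|\cdot|$ for Euclidean and operator norms, and $[v]=(|v_1|,\dots,|v_m|)^\top$. Inequalities between vectors or matrices hold entrywise and, for functions, almost everywhere. Functions on $\R_+$ are extended by zero to $\R$, and $f$ is identified with the measure $f\,ds$. The norm $\|\cdot\|_p$ refers to Lebesgue measure. The constant $C$ may change from line to line.

For $M\in\R^{m\times m}$ let
\begin{equation}\label{eq:series}
 E_M=K+K*MK+K*MK*MK+\cdots .
\end{equation}
The series converges in $L^2_{loc}$ by Young's inequality, because $e^{-ct}K(t)$ belongs to $L^1\cap L^2$ and has small $L^1$-norm for large $c$. Termwise we see that
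\[
 E_M=K+KM*E_M=K+E_MM*K,\qquad E_M^\top=E_{M^\top}.
\]
Thus $\chi\mapsto\chi+E_MM*\chi$ is the inverse of $\chi\mapsto\chi-KM*\chi$. For $\chi\in L^1_{loc}$ and a locally finite measure $v$, this gives the variation of constants formula
\begin{equation}\label{eq:voc}
 \chi=K*(v+M\chi)\quad\Longleftrightarrow\quad\chi=E_M*v .
\end{equation}
In particular, \eqref{eq:ric} with $\sigma=0$, $\beta=M^\top$ and $\mu=u\delta_0$ has the unique solution $E_Mu$. By Theorem \ref{thm:ALP}, or by its linear counterpart \cite[Theorem C.2]{ALP}, this solution is nonpositive for $u\le0$. Hence
\begin{equation}\label{eq:pos}
 E_M\ge0\quad\text{whenever }M_{ij}\ge0\text{ for all }i\ne j .
\end{equation}

From now on let $E=E_\beta$ and $F=E^\top=E_{\beta^\top}$, and let $\Lambda=\diag(1/\|K_i\|_1)$ with $1/\infty=0$. The function denoted by $R_\beta$ in \cite{FJ} is $-E\beta$.

\begin{Lemma}\label{lem:E}
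For $h\in[0,1]$ we have $\|K(\cdot+h)-K\|_{L^2(\R)}\le Ch^{\gamma/2}$. If $E\in L^1$, then $E$ satisfies the same estimate, $E\in L^2$, and
\[
 \bar E:=\int_0^\infty E(s)\,ds=(\Lambda-\beta)^{-1}.
\]
\end{Lemma}

\begin{proof}
On $(-\infty,1]$ the estimate for $K$ is condition (i). On $[1,\infty)$ monotonicity gives
\[
 \int_1^\infty\big(K_i(r)-K_i(r+h)\big)^2dr\le K_i(1)\int_1^\infty\big(K_i(r)-K_i(r+h)\big)dr\le K_i(1)^2h .
\]
If $E\in L^1$, the map $k\mapsto k+E\beta*k$ is bounded on every $L^p(\R)$, commutes with translations, and sends $K$ to $E$. So $E$ inherits the estimate. Like $K$, it also lies in $(L^1\cap L^2)+L^\infty$. The bounded summand is integrable because $E$ is, and therefore $E\in L^2$. Finally, the Laplace transforms satisfy
\begin{equation}\label{eq:laplace}
 \widehat E(c)\big(\widehat K(c)^{-1}-\beta\big)=I,\qquad c>0,
\end{equation}
and $c\downarrow0$ yields $\bar E(\Lambda-\beta)=I$.
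\end{proof}

\section{Analysis of the Riccati--Volterra equation}

\subsection{A domination inequality}

All our estimates for \eqref{eq:ric} come from the following lemma.

\begin{Lemma}\label{lem:kato}
Let $\chi\in L^2_{loc}(\R_+;\C^m)$, $w\in L^1_{loc}(\R_+;\C^m)$ and $z\in L^2_{loc}(\R_+;\C_-^m)$. Then
\[
 \chi=F*(w+z\chi)\quad\text{implies}\quad[\chi]\le F*[w].
\]
\end{Lemma}

\begin{proof}
Let $c>0$ and $G=E_{\beta^\top-cI}$. By \eqref{eq:pos}, both $F$ and $G$ are nonnegative. By \eqref{eq:voc}, any equation $y=F*v$ is equivalent to $y=G*(v+cy)$. Taking $y=\chi$, and then $y=G$ with $v=I\delta_0-cG$, we obtain
\[
 \chi=G*\big(w+(c+z)\chi\big),\qquad F=G+cF*G .
\]
The triangle inequality in the first identity gives
\[
 [\chi]-cG*[\chi]\le G*w_c,\qquad\text{where } w_c=[w]+\big([c+z]-c\big)[\chi].
\]
Apply the order-preserving map $y\mapsto y+cF*y$ to both sides. By the second identity the result is $[\chi]\le F*w_c$. As $c\to\infty$, the difference $|c+z_i|-c$ tends to $\re z_i\le0$, and its modulus is at most $|z_i|$. By dominated convergence, $w_c$ tends in $L^1_{loc}$ to $[w]+(\re z)[\chi]\le[w]$, and the claim follows.
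\end{proof}

\subsection{Measures as data}

Let $\mathcal M$ be the set of finite $\C_-^m$-valued measures on $\R_+$ with compact support. For $\mu\in\mathcal M$ put $\mu_k=k\mathbf 1_{[0,1/k]}*\mu$. This is a bounded function in $\mathcal M$ with the same total mass as $\mu$.

\begin{Proposition}\label{prop:ric}
Suppose that $E\in L^1$, and let $\mu\in\mathcal M$. Then \eqref{eq:ric} has exactly one solution $\psi_\mu$ in $L^2_{loc}(\R_+;\C_-^m)$. It belongs to $L^1\cap L^2$, and $\psi_{\mu_k}\to\psi_\mu$ in $L^2(\R_+)$.
\end{Proposition}

\begin{proof}
By \eqref{eq:voc}, equation \eqref{eq:ric} is equivalent to
\begin{equation}\label{eq:mild}
 \psi=F*(\mu+q\psi^2),
\end{equation}
and $F\in L^1\cap L^2$ by Lemma \ref{lem:E}. The difference $\chi$ of two solutions $\psi,\tilde\psi$ satisfies $\chi=F*(z\chi)$ with $z=q(\psi+\tilde\psi)$. It vanishes by Lemma \ref{lem:kato}.

Theorem \ref{thm:ALP} provides a solution $\psi_k$ for each $\mu_k$. Lemma \ref{lem:kato} with $z=q\psi_k$ gives $[\psi_k]\le F*[\mu_k]$, so that $\|\psi_k\|_2\le\|F\|_2|\mu|(\R_+)$. Now put $g_k=F*\mu_k$ and $z=q(\psi_k+\psi_l)$. The function $\chi=(\psi_k-\psi_l)-(g_k-g_l)$ solves
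\[
 \chi=F*\big(z(g_k-g_l)+z\chi\big).
\]
Lemma \ref{lem:kato} and Young's inequality give $\|\chi\|_2\le\|F\|_2\|z(g_k-g_l)\|_1$, and hence
\[
 \|\psi_k-\psi_l\|_2\le\big(1+\|F\|_2\|z\|_2\big)\|g_k-g_l\|_2\le C\|g_k-g_l\|_2 .
\]
Since $F*\mu\in L^2$, its averages $g_k=k\mathbf 1_{[0,1/k]}*(F*\mu)$ converge to it in $L^2$. Therefore $\psi_k$ converges in $L^2$ to a $\C_-^m$-valued function $\psi$. Then $\psi_k^2\to\psi^2$ in $L^1$, so $\psi$ solves \eqref{eq:mild}. The right-hand side of \eqref{eq:mild} is integrable because $F\in L^1$.
\end{proof}

\section{Moment and H\"older bounds}

The next lemma gives tightness. Its proof condenses the argument of \cite[Section 4]{FJ}.

\begin{Lemma}\label{lem:mom}
For $p\ge1$ and $T>0$ there is a constant $C$ such that
\[
 \|X_t\|_{L^p(\Omega)}\le C,\qquad\|X_t-X_s\|_{L^p(\Omega)}\le C(t-s)^{\gamma/2}
\]
whenever $0\le s\le t\le T$ and $t-s\le1$. If $E\in L^1$, then $C$ can be chosen independently of $T$.
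\end{Lemma}

\begin{proof}
For a deterministic matrix function $g$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{eq:bdg}
 \Big\|\int_0^tg(r)\sigma(X_r)\,dB_r\Big\|_{L^{2p}(\Omega)}^2\le C_p\int_0^t|g(r)|^2\,\|X_r\|_{L^p(\Omega)}\,dr .
\end{equation}
Suppose that $E\in L^1$. The stochastic form of \eqref{eq:voc}, see \cite[Lemma 2.5]{ALP}, turns \eqref{eq:X} into
\begin{equation}\label{eq:Xmild}
 X_t=\xi(t)+\int_0^tE(t-r)\sigma(X_r)\,dB_r,\qquad\xi(t)=x_0+\int_0^tE(r)(b+\beta x_0)\,dr .
\end{equation}
Since $X_t\ge0$ and $\E[X_t]=\xi(t)$ is bounded, $X$ is bounded in $L^1(\Omega)$. By \eqref{eq:bdg} and $E\in L^2$, boundedness in $L^p(\Omega)$ implies boundedness in $L^{2p}(\Omega)$. This proves the first estimate. For the second, use $|\xi(t)-\xi(s)|\le C\|E\|_2(t-s)^{1/2}$, and apply \eqref{eq:bdg} and Lemma \ref{lem:E} to $g(r)=E(t-r)-E(s-r)$.

Without the assumption on $E$, the first estimate is part of Theorem \ref{thm:ALP}. The second follows in the same way from \eqref{eq:X} with $g(r)=K(t-r)-K(s-r)$, where the drift contributes at most $C\sqrt T\|g\|_2$.
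\end{proof}

\section{Limiting distributions}

\subsection{The stationary process}

If $E\in L^1$, then by \eqref{eq:Xmild} and Lemma \ref{lem:E} the mean of $X_t$ converges to
\begin{equation}\label{eq:A}
 A=x_0+\bar E(b+\beta x_0)=(\Lambda-\beta)^{-1}(b+\Lambda x_0).
\end{equation}
As in \cite{FJ}, let $P$ be the orthogonal projection whose kernel is that of $I+\bar E\beta$. Since $I+\bar E\beta=\bar E\Lambda$ and $\bar E$ is invertible, $P$ sets to zero exactly the coordinates with $K_i\notin L^1$. In particular, $Px_0\in\R_+^m$ and $\Lambda P=\Lambda$. We can now prove the main theorem.

\begin{Theorem}\label{thm:main}
Let $(b,\beta,\sigma,K)$ be admissible, let $x_0\in\R_+^m$, and suppose that $E_\beta\in L^1(\R_+;\R^{m\times m})$.
\begin{enumerate}
\item[(a)] As $h\to\infty$, the process $(X_{h+t})_{t\ge0}$ converges weakly on $C(\R_+;\R_+^m)$ to a stationary process $\Xs$.
\item[(b)] Let $0\le t_1<\dots<t_n$, $u_1,\dots,u_n\in\C_-^m$ and $\mu=\sum_ju_j\delta_{t_n-t_j}$. Then
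\[
 \E\Big[e^{\sum_j\langle\Xs_{t_j},u_j\rangle}\Big]=\exp\Big\{\sum_{j=1}^n\langle A,u_j\rangle+\sum_{i=1}^m\frac{\sigma_i^2}2A_i\int_0^\infty\psi_{\mu,i}(s)^2ds\Big\}.
\]
\item[(c)] The law of $X_t$ converges weakly to the law $\pi_{x_0}$ of $\Xs_0$. For $u\in\C_-^m$ and $\psi=\psi_{u\delta_0}$,
\[
 \int e^{\langle u,y\rangle}\pi_{x_0}(dy)=\exp\Big\{\langle x_0,u\rangle+\int_0^\infty\big(\langle x_0,R(\psi)\rangle+\langle b,\psi\rangle\big)ds\Big\}.
\]
Moreover $\pi_{x_0}=\pi_{Px_0}=\pi_0*\pi_{Px_0}^{b=0}$, where the superscript means that $b$ is replaced by $0$.
\item[(d)] All moments of $\pi_{x_0}$ are finite, its mean is $A$, and for $t,r\ge0$
\[
 \cov(\Xs_{t+r},\Xs_t)=\int_0^\infty E(r+s)\,\sigma(A)^2E(s)^\top ds .
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
\textit{Step 1: the exponent.} Let $\mu\in\mathcal M$ and $\psi=\psi_\mu$. Since $\psi\in L^1\cap L^2$, we may define
\begin{equation}\label{eq:Phi1}
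 \Phi(\mu)=\langle x_0,\mu(\R_+)\rangle+\int_0^\infty\big(\langle x_0,R(\psi)\rangle+\langle b,\psi\rangle\big)ds .
\end{equation}
Put $v=\mu(\R_+)+\int_0^\infty q\psi^2ds$. Integrating \eqref{eq:mild} gives $\int_0^\infty\psi\,ds=\bar E^\top v$, so that
\begin{equation}\label{eq:Phi2}
 \Phi(\mu)=\langle x_0,v\rangle+\langle b+\beta x_0,\bar E^\top v\rangle=\langle A,v\rangle .
\end{equation}
In particular $\Phi(\mu_k)\to\Phi(\mu)$, by Proposition \ref{prop:ric}.

\textit{Step 2: convergence.} By Lemma \ref{lem:mom} with $p>2/\gamma$ and Kolmogorov's criterion, the family $(X_{h+\cdot})_{h\ge0}$ is tight. Let $Y$ be a weak limit along some sequence $h\to\infty$. Let $f\in\mathcal M$ be a bounded function supported in $[0,T]$. The functional $y\mapsto\exp\int_0^T\langle y_{T-s},f(s)\rangle ds$ is continuous on $C(\R_+;\R_+^m)$ and has modulus at most one. Taking $\mu=f$ and $t=h+T$ in \eqref{eq:affine} and passing to the limit, we get
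\begin{equation}\label{eq:Y}
 \E\Big[e^{\int_0^T\langle Y_{T-s},f(s)\rangle ds}\Big]=e^{\Phi(f)} .
\end{equation}
For imaginary step functions $f$, this determines the joint laws of the averages of $Y$ over intervals. Since $Y$ is continuous, it determines the law of $Y$. Hence the whole family converges to $\Xs:=Y$. For $r\geq0$, both $Y$ and $Y_{r+\cdot}$ are the limit in law of $X_{h+r+\cdot}$, so $Y$ is stationary. This proves (a).

\textit{Step 3: point masses.} Let $\mu$ be as in (b). Take $f=\mu_k$ and $T=t_n+1$ in \eqref{eq:Y}, and let $k\to\infty$. By continuity of the paths, the integral tends to $\sum_j\langle Y_{t_j+1},u_j\rangle$. Bounded convergence, stationarity and Step 1 give
\[
 \E\Big[e^{\sum_j\langle Y_{t_j},u_j\rangle}\Big]=e^{\Phi(\mu)} .
\]
With \eqref{eq:Phi2} this is (b), and with \eqref{eq:Phi1} and $n=1$ it is the formula in (c). The vector $v$ in \eqref{eq:Phi2} does not depend on $(x_0,b)$. By \eqref{eq:A}, the vector $A$ is linear in $(x_0,b)$ and is unchanged when $x_0$ is replaced by $Px_0$. This gives the remaining identities in (c).

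\textit{Step 4: moments.} By Lemma \ref{lem:mom}, every power of $|X_t|$ is uniformly integrable in $t$, so all joint moments converge. In particular the mean is $A$. By \eqref{eq:Xmild} and It\^o's isometry,
\[
 \cov(X_{h+r},X_h)=\int_0^hE(r+s)\,\sigma(\xi(h-s))^2E(s)^\top ds .
\]
Since $E\in L^2$ and $\xi$ is bounded with limit $A$, dominated convergence proves (d).
\end{proof}

By (b) and \eqref{eq:A}, the law of $\Xs$ depends on the $i$-th coordinate of $x_0$ if and only if $K_i$ is integrable.

\subsection{The Gamma kernel}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
The kernel is admissible with $\gamma=2H$, see \cite[Examples 2.3 and 3.7]{ALP}, and $\Lambda=\lambda^a$. If $0\le\beta<\lambda^a$, then $\beta\|K\|_1<1$ and \eqref{eq:series} converges in $L^1$. If $\beta<0$, then $0\le E=K+\beta K*E\le K$. So \eqref{eq:laplace} holds and gives $\widehat E(c)\le1/|\beta|$ for all $c>0$. In both cases $E\in L^1$, and Theorem \ref{thm:main} yields everything except \eqref{eq:decay}.

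By \eqref{eq:series} we have $E(t)=e^{-\lambda t}t^{a-1}\mathcal E(\beta t^a)$, where $\mathcal E(x)=\sum_{n\ge0}x^n/\Gamma(an+a)$ is the Mittag-Leffler function. It satisfies $\mathcal E(-x)\sim ax^{-2}/\Gamma(1-a)$ as $x\to\infty$, see \cite[Theorem 1.4]{Pod}. For $\beta<0$ it follows that $E(t)\sim c_0t^{-a-1}e^{-\lambda t}$ with $c_0>0$. Thus $r^{a+1}e^{\lambda r}E(r+s)$ is bounded for $r\ge1$ and $s\ge0$. By Theorem \ref{thm:main}(d) and dominated convergence,
\[
 \lim_{r\to\infty}r^{a+1}e^{\lambda r}\cov(\Xs_{t+r},\Xs_t)=c_0\sigma^2A\int_0^\infty e^{-\lambda s}E(s)\,ds\in(0,\infty).\qedhere
\]
\end{proof}

\section{Absolute continuity of the law}

For $\theta\in(0,1)$ the Besov space $B^\theta_{1,\infty}(\R^m)$ has the norm
\[
 \|f\|_{B^\theta_{1,\infty}}=\|f\|_1+\sup_{0<|h|\le1}|h|^{-\theta}\|f(\cdot+h)-f\|_1 .
\]
Let $\rho(x)=\min\{1,\sqrt{x_1},\dots,\sqrt{x_m}\}$ and $\nu_t(dx)=\rho(x)\,\mathbb P[X_t\in dx]$. Put $\kappa_i(\e)=\|K_i\|_{L^2(0,\e)}$ and $\kappa=\min_i\kappa_i$. Since $K_i$ is nonzero and nonincreasing,
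\begin{equation}\label{eq:doubling}
 0<\kappa_i(\e/2)\le\kappa_i(\e)\le\sqrt2\,\kappa_i(\e/2),\qquad\e>0 .
\end{equation}

\begin{Theorem}\label{thm:density}
Suppose that $\sigma_1,\dots,\sigma_m>0$, and let $\theta=\gamma/16$. For $0<t\le T$ the measure $\nu_t$ has a density $p_t$ with
\[
 \|p_t\|_{B^\theta_{1,\infty}}\le C_T/\kappa(t\wedge1).
\]
If $E\in L^1$, then $C_T$ can be chosen independently of $T$, and $\rho\,\pi_{x_0}$ also has a density in $B^\theta_{1,\infty}$.
\end{Theorem}

\begin{proof}
Constants below depend on $T$ only through Lemma \ref{lem:mom}. For a positive diagonal matrix $S$ and a smooth function $g$ on $\R^m$,
\begin{equation}\label{eq:shift}
 \|g(\cdot-y)-g\|_1\le|S^{-1}y|\,\|S\nabla g\|_1 .
\end{equation}
If $g$ is a Gaussian density with covariance $S^2$, then $\|S\nabla g\|_1\le\sqrt m$.

\textit{Step 1: freezing.} Let $0<\e\le t\wedge1$, $s=t-\e$ and $D=\diag(\kappa_i(\e))$. Splitting the integrals in \eqref{eq:X} at $s$ gives $X_t=U+D\sigma(X_s)Z+DW$, where $U$ is $\F_s$-measurable and
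\begin{align*}
 Z&=\int_s^tD^{-1}K(t-r)\,dB_r,\\
 W&=\int_s^tD^{-1}K(t-r)\big\{(b+\beta X_r)\,dr+(\sigma(X_r)-\sigma(X_s))\,dB_r\big\}.
\end{align*}
The diagonal entries of $D^{-1}K$ have norm one in $L^2(0,\e)$. Hence $Z$ is standard Gaussian and independent of $\F_s$. As $\sigma$ and $\rho$ are $\frac12$-H\"older continuous, the Cauchy--Schwarz inequality, It\^o's isometry and Lemma \ref{lem:mom} give
\[
 \E|W|+\E|\rho(X_t)-\rho(X_s)|\le C(\e^{1/2}+\e^{\gamma/4})\le C\e^{\gamma/4}.
\]

\textit{Step 2: one scale.} We claim that every Schwartz function $k$ with $\int k=0$ satisfies
\begin{equation}\label{eq:scale}
 \|\nu_t*k\|_1\le C\Big(\e^{\gamma/4}\|k\|_1+\e^{\gamma/4}\|D\nabla k\|_1+\int|D^{-1}y|\,|k(y)|\,dy\Big).
\end{equation}
In $\nu_t*k=\E[\rho(X_t)k(\cdot-X_t)]$, replace $\rho(X_t)$ by $\rho(X_s)$ and then delete $DW$. By Step 1 and \eqref{eq:shift}, the errors in $L^1$ are bounded by the first two terms. What remains is $\E[\rho(X_s)\,k*g]$, where on $\{\rho(X_s)>0\}$ the function $g$ is the Gaussian density with mean $U$ and covariance $(D\sigma(X_s))^2$. On this event, $\int k=0$ and \eqref{eq:shift} give
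\[
 \|k*g\|_1\le\int|k(y)|\,\|g(\cdot-y)-g\|_1\,dy\le\frac C{\rho(X_s)}\int|D^{-1}y|\,|k(y)|\,dy .
\]
This proves \eqref{eq:scale}.

\textit{Step 3: summation.} For $n\ge0$ let $\e_n=2^{-n}(t\wedge1)$, $D_n=\diag(\kappa_i(\e_n))$ and $r_n=2^{-n\gamma/8}$. Let $\varphi_n$ be the centered Gaussian density with covariance $(r_nD_n)^2$. Take $\e=\e_n$ and $k=\varphi_{n+1}-\varphi_n$ in \eqref{eq:scale}. By \eqref{eq:doubling} and $\e_n^{\gamma/4}\le r_n^2$,
\begin{equation}\label{eq:cauchy}
 \|\nu_t*\varphi_{n+1}-\nu_t*\varphi_n\|_1\le C\big(r_n^2+r_n^2/r_n+r_n\big)\le Cr_n .
\end{equation}
So $\nu_t*\varphi_n$ converges in $L^1$. It also converges weakly to $\nu_t$, which therefore has a density $p_t$ with $\|p_t-\nu_t*\varphi_n\|_1\le Cr_n$. Since $r_n\kappa(\e_n)\ge2^{-n}\kappa(t\wedge1)$, inequality \eqref{eq:shift} for $\varphi_n$ yields
\[
 \|p_t(\cdot+h)-p_t\|_1\le C2^{-n\gamma/8}+C2^n|h|/\kappa(t\wedge1).
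\]
For $0<|h|\le1$, choose $n$ with $2^n\le|h|^{-1/2}<2^{n+1}$. As $\|p_t\|_1\le1$ and $\kappa(t\wedge1)\le\kappa(1)$, the stated bound follows.

If $E\in L^1$, no constant depends on $T$. For $t\ge1$ the functions $\varphi_n$ do not depend on $t$, and $\nu_t*\varphi_n\to(\rho\,\pi_{x_0})*\varphi_n$ pointwise as $t\to\infty$, by Theorem \ref{thm:main}(c). By Fatou's lemma, \eqref{eq:cauchy} holds for $\rho\,\pi_{x_0}$, and the same conclusion follows.
\end{proof}

If $\kappa(h)^2\ge ch^\alpha$ on $[0,1]$, the bound becomes $C_T(t\wedge1)^{-\alpha/2}$, which gives \cite[Theorem 6.2 and Corollary 6.4]{FJ}. For the Gamma kernel $\alpha=2H$, and $\rho$ vanishes only at the origin. The laws then consist of a possible atom at zero and a density, as in \cite[Theorem 1.4]{FJ}. As in the proofs given there, the limiting law and the uniformity of the constant over all $t>0$ are obtained in the range $\beta<\lambda^{H+1/2}$.

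\end{document}
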